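# Append-only differentially private synthetic data at the offline rate via multiresolution routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an $\varepsilon$-differentially private mechanism that reads an unbounded stream of points in $[0,1]^d$, publishes one synthetic point per true point, and never revises its output. For $d\ge2$, the 1-Wasserstein distance between the first $t$ true and the first $t$ synthetic points is of order $(\varepsilon t)^{-1/d}$, uniformly in $t$. This is the minimax rate of a single release with all $t$ points known in advance. It disproves the conjecture of He, Vershynin and Zhu that continual release costs an extra factor $\log t$, and it does so in a more restrictive model than theirs. The same synthetic stream is optimal in every $p$-Wasserstein distance with $p<d$, whereas for $p\ge d$ no mechanism has this rate uniformly in time. A variant adapts to an unknown intrinsic dimension $s>1$ with no logarithmic loss. The construction spreads the privacy budget summably over the levels of a Haar expansion and refreshes a coefficient only when a synthetic point passes through its cell.

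## 1. Introduction

The appeal of private synthetic data is that the privacy cost is paid once. After an artificial data set has been published under differential privacy (Dwork et al., 2006), it can be analysed any number of times. For $t$ points in $[0,1]^d$ with $d\ge2$, the accuracy of one such release is well understood. The minimax error in the 1-Wasserstein distance, which controls all Lipschitz statistics at once, is of order $(\varepsilon t)^{-1/d}$ (Boedihardjo et al., 2024; He et al., 2023). Many data sets keep growing, however, and the synthetic data must then be kept current forever on one finite budget. He, Vershynin and Zhu (2024) obtained the error $\log(t)(\varepsilon t)^{-1/d}$ at time $t$ in this continual setting. They conjectured that this dependence on $t$ is tight for $d\ge2$.

A simple scheme illustrates the difficulty. Cut the stream into batches of $b$ points and synthesize each batch separately with the full budget. The completed batches contribute an error of order $(\varepsilon b)^{-1/d}$, and the unfinished one contributes $b/t$. The best choice of $b$ gives only
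$$(\varepsilon t)^{-1/(d+1)}.$$
Short batches cannot resolve fine spatial structure, and long batches leave the output stale. The algorithm of He et al. (2024) does much better, but it may replace the entire synthetic data set at every step. Batching has a feature that their algorithm lacks: a published record stays published.

In this paper we show that neither accuracy nor permanence has to be given up. There is a private sequence $y_1,y_2,\dots$, produced online, every initial segment of which attains the offline minimax rate.

Our starting point is the multi-purpose release of Randrianarisoa, Steinberger and Szabó (2025). Working under local privacy, they publish noisy spline wavelet coefficients once, give level $j$ a share of the budget proportional to $j^{-a}$ with $a>1$, and leave the choice of functional to the analyst. The shares are summable, so any number of levels can be released. The resulting polynomial growth of the noise is absorbed by the geometric decay of the coefficients of a smooth functional. We use this trade in the model with a trusted curator, where it also absorbs the cost of repeated release.

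### 1.1 Related results

Continual release was introduced by Dwork et al. (2010) and Chan et al. (2011). For a single running count it has a logarithmic price, whose exact order was recently determined by Bairaktari et al. (2026) and by Harrison and Leeman (2026). This makes the conjecture above natural. He et al. (2024) keep a private counter in every cell of a hierarchical partition. They build on the sparse counter of Dwork et al. (2015), whose error contains a term $\log(t)/\varepsilon$ even when the cell receives very few points.

Cummings et al. (2018) gave a general reduction from growing to static databases, at the price of a slower polynomial rate. Kumar et al. (2024) proposed a streaming algorithm for spatial data. Bun et al. (2024) required released records to persist, for longitudinal Boolean data and prescribed counting queries. Offline guarantees governed by the intrinsic geometry of the data were studied by He (2026) and Zare Moayedi et al. (2026).

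Several of our ingredients are borrowed. The $j^{-a}$ allocation goes back to Butucea et al. (2020). Unequal budgets along a spatial tree appear in Cormode et al. (2012) and He et al. (2023). Our counter is a version of the hybrid mechanism of Chan et al. (2011). Serving whichever side lags behind is a classical balancing rule (Tijdeman, 1980), and Dwivedi et al. (2019) use Haar coefficients to steer a point sequence online.

### 1.2 Our contribution

Let $P_t$ and $\hat P_t$ be the empirical measures of the first $t$ true and synthetic points. Our main result, Theorem 6.3, gives one append-only mechanism such that, for every stream and every $1\le p<d$,
$$\mathbb E\,\sup_{t\ge1}\ (\varepsilon t)^{p/d}\,W_p^p(P_t,\hat P_t)\le C. \tag{1.1}$$
For $p=1$ the constant is absolute. The rate cannot be improved even offline (Theorem 3.1), and (1.1) is impossible for $p\ge d$ (Theorem 3.2).

The mechanism sends each synthetic point down a dyadic tree. At each cell, a noisy Haar coefficient of the data decides which half is short of points. The new device is that a cell refreshes its coefficient only when a synthetic point enters it. These times are determined by what the coarser levels have already released, so they cost no privacy. A typical cell $u$ levels above the finest one is refreshed about $2^u$ times. The error of its counter is therefore polynomial in $u$ rather than in $\log t$. We give that level a budget proportional to $u^{-2}$, and all powers of $u$ disappear in a geometric sum.

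If revisions are allowed, a short argument suffices, and it applies to any class of queries with an offline rate $(\varepsilon t)^{-\beta}$, $0<\beta<1$ (Theorem 5.2). We do not determine the logarithmic factors for $p\ge d$, which includes $W_1$ on the line.

### 1.3 Practical advantages of append-only release and adaptation

An append-only stream can be fed directly to any non-private streaming algorithm. Its segments are themselves synthetic data for the corresponding periods of time. The mechanism needs no horizon and uses $O(d+\log(2+\varepsilon t))$ arithmetic operations at time $t$. Moreover, the paths of the synthetic points reveal how much noise is being injected. The curator can therefore tune the depth of the tree at no further privacy cost, which gives the rate $(\varepsilon t)^{-1/s}$ on sets of unknown dimension $s>1$ (Theorem 7.2).

### 1.4 Organization of the paper

Section 2 fixes the model and Section 3 states the lower bounds. Section 4 recalls two dyadic constructions. Section 5 treats a simple mechanism that revises its output, and Section 6 treats the append-only mechanism. Section 7 is devoted to adaptation and Section 8 to examples. The longer proofs are in the Appendix.

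## 2. Notation and model assumptions

We equip $\Omega=[0,1]^d$ with the maximum norm. Throughout, $0<\varepsilon\le1$ and $q=\lceil1/\varepsilon\rceil$, so that $1/\varepsilon\le q\le2/\varepsilon$. We write $\mu(f)=\int f\,d\mu$. For $p>0$ and finite measures $\mu,\nu$ of equal mass, let
$$T_p(\mu,\nu)=\inf_\pi\int\|x-y\|^p\,d\pi(x,y),$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. For probability measures and $p\ge1$ this is $W_p^p$. The cost $T_p$ is positively homogeneous, is at most the common mass, and satisfies
$$T_p(\mu+\mu',\nu+\nu')\le T_p(\mu,\nu)+T_p(\mu',\nu'). \tag{2.1}$$

The data are an arbitrary deterministic stream $x=(x_1,x_2,\dots)$ in $\Omega$, and $P_t=t^{-1}\sum_{i\le t}\delta_{x_i}$. Expectations refer to the randomness of the mechanism.

**Definition 1.** A *continual mechanism* outputs at each time $t$ a probability measure $\hat P_t$ on $\Omega$, using only $x_1,\dots,x_t$. It is *$\varepsilon$-private* if
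$$\mathbb P_x\big((\hat P_t)_{t\ge1}\in E\big)\le e^\varepsilon\,\mathbb P_{x'}\big((\hat P_t)_{t\ge1}\in E\big)$$
for all measurable $E$ and all streams $x,x'$ that differ in one entry. It is *append-only* if $\hat P_t=t^{-1}\sum_{i\le t}\delta_{y_i}$ for a single random sequence $y_1,y_2,\dots$

Every private append-only mechanism is admissible in the model of He et al. (2024). Privacy of an offline mechanism, which maps finitely many points to one measure, is defined in the same way. If two inputs differ in at most $m$ entries, then *group privacy* gives $\mathbb E_x\varphi\le e^{\varepsilon m}\mathbb E_{x'}\varphi$ for every measurable function $\varphi\ge0$ of the output.

A standard Laplace variable has density $e^{-|z|}/2$. Constants $C$ may change from line to line. They are absolute unless a dependence is indicated.

## 3. Minimax lower bounds

The first bound concerns one fixed time, so it holds for offline and continual mechanisms alike. For $p=1$, bounds of this type are due to Boedihardjo et al. (2024). We include a short proof of the version we need.

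**Theorem 3.1.** *Let $p>0$ and $t\ge1/\varepsilon$. Suppose that $S\subseteq\Omega$ contains at least $17\varepsilon t$ points at pairwise distances at least $\rho$. Then every $\varepsilon$-private mechanism satisfies*
$$\sup_{x\in S^t}\mathbb E\,T_p(P_t,\hat P_t)\ge\tfrac12(\rho/2)^p.$$
*For $S=\Omega$ one may take $\rho=(17\varepsilon t)^{-1/d}$.*

The second bound identifies the range of $p$ in which (1.1) can hold. It uses the packing argument for counting of Dwork et al. (2010).

**Theorem 3.2.** *If $p\ge d$, every $\varepsilon$-private continual mechanism satisfies*
$$\sup_x\ \mathbb E\sup_{t\ge1/\varepsilon}(\varepsilon t)^{p/d}\,T_p(P_t,\hat P_t)=\infty.$$

Both results are proved in Appendix A.

## 4. Dyadic decompositions of space and time

The material of this section is standard. We give the proofs in order to fix notation.

### 4.1 Cells and Haar functions

Let $\mathcal D_0=\{\Omega\}$. The partition $\mathcal D_{j+1}$ is obtained by halving each cell $I\in\mathcal D_j$ along coordinate $1+(j\bmod d)$ into disjoint children $I^0$ and $I^1$. Thus $\mathcal D_j$ has $2^j$ cells, each of diameter at most
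$$\Delta_j=2^{-\lfloor j/d\rfloor}\le2^{1-j/d}.$$
The Haar function of $I$ is $h_I=\mathbf 1_{I^0}-\mathbf 1_{I^1}$.

**Lemma 4.1.** *Let $\mu,\nu$ have the same mass, and put $F_j=\sum_{I\in\mathcal D_j}(\nu(I)-\mu(I))_+$. For every $J\ge0$,*
$$T_p(\mu,\nu)\le\Delta_J^p\,\mu(\Omega)+\sum_{j=1}^J(\Delta_{j-1}^p-\Delta_j^p)F_j.$$

*Proof.* Couple as much mass as possible within each cell of $\mathcal D_J$. Then couple as much of the remainder as possible within each cell of $\mathcal D_{J-1}$, and continue up to the root. After level $j$, the uncoupled mass of $\nu$ is $F_j$. Hence the pairs separated by $\mathcal D_j$ have mass at most $F_j$ under the final coupling. It remains to integrate
$$\|x-y\|^p\le\Delta_J^p+\sum_{j=1}^J(\Delta_{j-1}^p-\Delta_j^p)\,\mathbf 1\{\mathcal D_j\text{ separates }x\text{ and }y\}.\qquad\square$$

### 4.2 Intervals of integers

For $\kappa\ge0$, *phase $\kappa$* is the set $\{2^\kappa,\dots,2^{\kappa+1}-1\}$. Let $\lambda(\ell)=\kappa+1$ for $\ell$ in phase $\kappa$, and let $\lambda(0)=0$. For $\ell$ in phase $\kappa$, let $2^v$ be the largest power of two dividing $\ell-2^\kappa+1$, and set
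$$\ell^-=\ell-2^v,\qquad B(\ell)=\{\ell^-+1,\dots,\ell\}.$$

**Lemma 4.2.**

1. *If $\ell$ is in phase $\kappa$, then $B(\ell)$ is contained in that phase and has size $2^v$ with $0\le v\le\kappa$. Distinct intervals of equal size are disjoint. In particular, an integer $\ell_0\ge1$ lies in at most $\lambda(\ell_0)$ intervals $B(\ell)$, and these all have $\lambda(\ell)=\lambda(\ell_0)$.*
2. *The intervals $B(\ell),B(\ell^-),B(\ell^{--}),\dots$ partition $\{1,\dots,\ell\}$. They include at most one interval of each size from each phase.*

*Proof.* Renumber phase $\kappa$ by $n=\ell-2^\kappa+1\in\{1,\dots,2^\kappa\}$. Then $B(\ell)$ becomes $(n-2^v,n]$, where $n$ is an odd multiple of $2^v$. This proves the first claim. The map $\ell\mapsto\ell^-$ deletes the lowest nonzero binary digit of $n$. Once all digits are deleted, we are at the last element of the previous phase, or at $0$. This proves the second claim. $\square$

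## 5. Block mechanism

We first apply a summable allocation to the resolution levels of time alone. Let $\mathcal F$ be a class of bounded measurable functions, and write $\|\mu\|_{\mathcal F}=\sup_{f\in\mathcal F}|\mu(f)|$. Suppose that there are $A>0$ and $0<\beta<1$ with the following property. For all $n\ge1$ and $\varepsilon'\in(0,1]$, some $\varepsilon'$-private offline mechanism maps $n$ points to a probability measure $Q$ with
$$\mathbb E\|Q-P_n\|_{\mathcal F}\le A(\varepsilon'n)^{-\beta}. \tag{5.1}$$

At time $\ell$ in phase $\kappa$, with $|B(\ell)|=2^v$, apply this mechanism to $(x_i)_{i\in B(\ell)}$. Use fresh randomness and the budget $\varepsilon/(2(\kappa-v+1)^2)$, and call the result $Q_\ell$. At time $t$, publish
$$\hat P_t=\frac1t\sum_{\ell\in\{t,t^-,t^{--},\dots\}\setminus\{0\}}|B(\ell)|\,Q_\ell. \tag{5.2}$$

**Proposition 5.1.** *The mechanism (5.2) is $\varepsilon$-private.*

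*Proof.* By Lemma 4.2, a record in phase $\kappa$ is used at most once for each $v\le\kappa$, and never in another phase. The budgets of these calls sum to at most $(\varepsilon/2)\sum_{u\ge1}u^{-2}<\varepsilon$. $\square$

**Theorem 5.2.** *Under (5.1), the mechanism (5.2) satisfies $\mathbb E\|\hat P_t-P_t\|_{\mathcal F}\le C_\beta A(\varepsilon t)^{-\beta}$ for every stream and every $t$.*

The proof is in Appendix B. For 1-Lipschitz functions and $d\ge2$, the offline mechanism of He et al. (2023) has expected error $O((\varepsilon n)^{-1/d})$, so the factor $\log t$ already disappears. However, (5.2) discards the output for short intervals as soon as a longer interval is complete. An append-only mechanism cannot do this, and the next section takes a different route.

## 6. Routing mechanism

We cut the stream into *blocks* of $q$ consecutive points. The basic procedure is a *run of depth $J$*, which reads consecutive blocks, numbered $k=1,2,\dots$ within the run. After block $k$, it sends *token* $k$ from the root $\Omega$ down to a cell of $\mathcal D_J$ and returns the centre $w_k$ of that cell. Let $\mu_k$ be the sum of the Dirac masses at the data points of the first $k$ blocks, and let $\nu_k=q\sum_{i\le k}\delta_{w_i}$. Both measures have mass $qk$.

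Let $k_I(\ell)$ be the index of the $\ell$-th token that enters the cell $I$, with $k_I(0)=0$. When token $k=k_I(\ell)$ enters $I\in\mathcal D_j$ with $j<J$, compute
$$Z_{I,\ell}=\big(\mu_{k_I(\ell)}-\mu_{k_I(\ell^-)}\big)(h_I)+\sigma_j\lambda(\ell)\,\zeta_{I,\ell},\qquad\sigma_j=\frac{4(J-j)^2}{\varepsilon}, \tag{6.1}$$
where the $\zeta_{I,\ell}$ are independent standard Laplace variables. Put $\hat H_{I,0}=0$ and $\hat H_{I,\ell}=\hat H_{I,\ell^-}+Z_{I,\ell}$. Then $\hat H_{I,\ell}$ is a noisy version of the current Haar coefficient $\mu_k(h_I)$. The token moves
$$\text{to }I^0\text{ if }\hat H_{I,\ell}\ge\nu_{k-1}(h_I),\qquad\text{and to }I^1\text{ otherwise.} \tag{6.2}$$

A *routing mechanism* feeds consecutive stretches of blocks to successive runs, each with fresh noise. The depth of a run and the moment at which it ends may depend on the earlier values (6.1), but not otherwise on the data. At each of the $q$ times in a block, the mechanism publishes the point returned for the preceding block. During the first block it publishes the centre of $\Omega$. Such a mechanism is append-only.

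**Proposition 6.1.** *Every routing mechanism is $\varepsilon$-private.*

*Proof.* List the variables (6.1) of all runs in the order in which they are computed. If the list is finite, pad it with independent dummy entries. The synthetic stream is a function of this list.

Given the earlier entries, rule (6.2) determines the cell, the visit number, the set of records and the noise scale of the next entry. An initial segment of the list therefore has a density that is a product of Laplace densities. When this density is evaluated at a fixed list of values, only the centres of the factors depend on the data.

Fix such a list, and let $x,x'$ differ in record $i$. This record belongs to at most one run, of depth $J$ say. Let $I\in\mathcal D_j$ with $j<J$. There is at most one $\ell_0$ for which the block containing record $i$ has its index in $(k_I(\ell_0-1),k_I(\ell_0)]$. The record enters $Z_{I,\ell}$ only if $\ell_0\in B(\ell)$. By Lemma 4.2, this concerns at most $\lambda(\ell_0)$ entries, each of scale $\sigma_j\lambda(\ell_0)$. Since a point lies in exactly one cell of each level, the logarithm of the density ratio is at most
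$$\sum_{j<J}\sum_{I\in\mathcal D_j}\frac{|h_I(x_i)-h_I(x_i')|}{\sigma_j}\le\sum_{j<J}\frac2{\sigma_j}=\frac\varepsilon2\sum_{u=1}^Ju^{-2}<\varepsilon.$$
This proves the privacy inequality for events that depend on finitely many entries. The monotone class theorem extends it to all events. $\square$

The next lemma is deterministic. It shows that misplaced points do not accumulate, although none of them is ever withdrawn. For a run that ends after $K$ tokens, let $m_I$ be the number of tokens that entered $I$. For $j<J$ and $I\in\mathcal D_j$ with $m_I\ge1$, define
$$\eta_I=\max_{\ell\le m_I}\big|\hat H_{I,\ell}-\mu_{k_I(\ell)}(h_I)\big|,\qquad G_j=\sum_{\substack{I\in\mathcal D_j\\ m_I\ge1,\ \mu_K(I)>0}}(q+\eta_I).$$

**Lemma 6.2.** *For every $p>0$,*
$$\max_{k\le K}T_p(\mu_k,\nu_k)\le qK\Delta_J^p+\sum_{j<J}\Delta_j^pG_j. \tag{6.3}$$
*Moreover, for every $j\le J$,*
$$q\sum_{I\in\mathcal D_j:\ \mu_K(I)=0}m_I\le\sum_{l<j}G_l. \tag{6.4}$$

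*Proof.* Put $D_k=\nu_k-\mu_k$ and $D^*(I)=\max_{0\le k\le K}D_k(I)$. Then $D^*\ge0$ and $D^*(\Omega)=0$. For a cell $I$ of level less than $J$ we distinguish three cases.

If $m_I=0$, then $D^*(I^0)=D^*(I^1)=0$.

If $\mu_K(I)=0$, then $D^*$ equals $\nu_K$ on $I$ and on its children. Hence $D^*(I^0)+D^*(I^1)=D^*(I)$.

In the remaining case we claim that each child $I'$ of $I$ satisfies
$$2D^*(I')\le D^*(I)+q+\eta_I.$$
We may assume that $D^*(I')>0$. Let $k$ be the first index at which this maximum is attained. Then $D_k(I')>D_{k-1}(I')$, so token $k$ entered $I'$. Suppose that $I'=I^0$. By (6.2),
$$\nu_k(h_I)=\nu_{k-1}(h_I)+q\le\mu_k(h_I)+\eta_I+q,$$
that is, $D_k(I^0)-D_k(I^1)\le q+\eta_I$. Adding the identity $D_k(I^0)+D_k(I^1)=D_k(I)$ proves the claim. The case $I'=I^1$ is symmetric.

Summing over each level and using induction, we obtain
$$\sum_{I\in\mathcal D_j}D^*(I)\le\sum_{l<j}G_l.$$
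This implies (6.4), because $D^*(I)=qm_I$ when $\mu_K(I)=0$. It also bounds $F_j$ in Lemma 4.1 for every pair $(\mu_k,\nu_k)$. The coefficient of $G_l$ in the resulting sum telescopes to $\Delta_l^p-\Delta_J^p$, which gives (6.3). $\square$

For $r\ge0$, *epoch $r$* consists of the blocks $2^r,\dots,2^{r+1}-1$ of the whole stream. Our main mechanism uses one run of depth $J=r$ in epoch $r$. It does not depend on $p$.

**Theorem 6.3.** *This mechanism is append-only and $\varepsilon$-private. For every stream and every $0<p<d$,*
$$\mathbb E\sup_{t\ge1}\ (\varepsilon t)^{p/d}\,T_p(P_t,\hat P_t)\le2^pC_\gamma,\qquad\gamma=1-p/d,$$
*where $C_\gamma$ depends only on $\gamma$ and is nonincreasing in $\gamma$. In particular, for all $d\ge2$ and $t\ge1$,*
$$\mathbb E\,W_1(P_t,\hat P_t)\le C(\varepsilon t)^{-1/d}$$
*with an absolute constant $C$.*

The proof is in Appendix B. The last inequality disproves the conjecture of He et al. (2024), and Theorem 3.1 shows that it is optimal. To implement the mechanism, one stores the coefficients $\mu_k(h_I)$ in a tree and records their values at each visit. Each data point and each token then touches only $J$ cells.

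**Remark 6.4.** Two choices remove the logarithm from our bound. First, the budget is summed from the finest level upwards. With shares proportional to $(j+1)^{-a}$, the term $j=J-1$ of (6.3) would carry a factor of order $\log^a(\varepsilon t)$. Second, each counter counts visits rather than time steps. If every cell were refreshed after every block, the factor $\lambda(m_I)$ in Lemma B.1 would become $\lambda(K)\asymp\log(\varepsilon t)$. At the finest level, the average of $m_I$ is at most $2$.

## 7. Adaptation to the intrinsic dimension

We now take $p=1$ and suppose that the stream lies in an unknown set $S$ of the following kind.

**Assumption 1.** There are $A\ge1$ and $1<s\le d$ such that, for every $j\ge0$, the set $S$ meets at most $A2^{js/d}$ cells of $\mathcal D_j$.

This holds, with $A$ depending on $A'$ and $d$, if $S$ can be covered by $A'\rho^{-s}$ balls of radius $\rho$ for every $\rho\le1$. The best depth in epoch $r$ is then about $dr/s$, which is unknown. We start too deep and reduce the depth whenever the noise outweighs the discretization error.

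Epoch $r$ begins with a run of depth $J=db$, where $b=r$. After each token we compute
$$L=\sum_{j<J}\Delta_j(J-j)^2\sum_{I\in\mathcal D_j}\lambda(m_I)^4, \tag{7.1}$$
using the current visit counts $m_I$ of the run. If $L>2^{r-b}$, the run is *aborted*, and the next block of the epoch starts a fresh run with $b-1$ in place of $b$. A run with $b=0$ has $L=0$ and is never aborted. Since $L$ depends only on the paths of the tokens, this is a routing mechanism. It is therefore $\varepsilon$-private by Proposition 6.1.

The following lemma says that the depth is unlikely to fall far below its best value.

**Lemma 7.1.** *Let the stream lie in a set satisfying Assumption 1. Let $0\le b\le r/s$ and put $i=r/s-b$. Given the history up to its start, the run with parameter $b$ in epoch $r$ is aborted with probability at most $C_{A,s,d}(1+i)^52^{-is}$.*

**Theorem 7.2.** *The adaptive mechanism uses no knowledge of $S$, $A$ or $s$. For every stream in a set satisfying Assumption 1 and every $t\ge1$,*
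$$\mathbb E\,W_1(P_t,\hat P_t)\le C_{A,s,d}\,(\varepsilon t)^{-1/s}.$$

The proofs are in Appendix C. By Theorem 3.1, this rate is optimal whenever $S$ contains $\rho$-separated sets of size of order $\rho^{-s}$ for all small $\rho$. An example is a compact smooth submanifold of dimension $s$. The lower bound holds even for offline mechanisms that know $S$.

## 8. Examples

Let $\Theta_p$ denote the supremum in Theorem 6.3. It is one integrable random variable, so each bound in Sections 8.1–8.3 holds simultaneously over times and queries. The analyst may choose the query after seeing the synthetic data.

### 8.1 $\Lambda(P)=\int f\,dP$

Let $p\le1$ and $p<d$, and suppose that $|f(x)-f(y)|\le\|x-y\|^p$. Integrating against a coupling gives
$$|\Lambda(\hat P_t)-\Lambda(P_t)|\le\Theta_p(\varepsilon t)^{-p/d}.$$
The same stream thus serves all these Hölder classes.

### 8.2 $\Lambda(P)=\big(\int\operatorname{dist}(x,\mathcal C)^p\,dP(x)\big)^{1/p}$

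For $1\le p<d$ and any nonempty finite set $\mathcal C$ of centres, Minkowski's inequality yields
$$|\Lambda(\hat P_t)-\Lambda(P_t)|\le\Theta_p^{1/p}(\varepsilon t)^{-1/d}.$$
This covers the $k$-median objective for $d\ge2$ and the $k$-means objective for $d\ge3$, for all $k$ at once.

### 8.3 Time windows

Let $d\ge2$ and $u<t$. By Kantorovich–Rubinstein duality, the empirical measures of $x_{u+1},\dots,x_t$ and $y_{u+1},\dots,y_t$ are at $W_1$-distance at most
$$\frac{tW_1(P_t,\hat P_t)+uW_1(P_u,\hat P_u)}{t-u}\le\frac{2t}{t-u}\,\Theta_1(\varepsilon t)^{-1/d}.$$
Every window that contains a fixed fraction of the history is therefore reproduced at the optimal rate.

### 8.4 Independent observations

Let the data be independent with law $P$ on $\Omega$, and let $d\ge3$. Then $\mathbb E\,W_1(P,P_t)\le C_dt^{-1/d}$ (Fournier and Guillin, 2015), and hence $\mathbb E\,W_1(P,\hat P_t)\le C_d(\varepsilon t)^{-1/d}$. For fixed $\varepsilon$, the synthetic stream obeys the same worst-case bound as the confidential one, up to a constant.

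## Appendix A. Proofs for Section 3 on lower bounds

### A.1 Proof of Theorem 3.1

Take $M\ge17\varepsilon t$ separated points of $S$. The open balls $U(z)$ of radius $\rho/2$ around them are disjoint. Put $m=\lfloor1/\varepsilon\rfloor\ge1/(2\varepsilon)$. Divide the $t$ records into $n=\lceil t/m\rceil\le3\varepsilon t$ groups of size at most $m$. Place all records of group $g$ at $z_g$, where $z_1,\dots,z_n$ are independent and uniform on the $M$ points.

Let $\hat P_t^{(g)}$ be the output when group $g$ is moved to a fixed point of $S$. This output is independent of $z_g$. By group privacy and the disjointness of the balls,
$$\mathbb E\,\hat P_t(U(z_g))\le e\,\mathbb E\,\hat P_t^{(g)}(U(z_g))\le e/M.$$
In any coupling, mass that travels less than $\rho/2$ ends in $\bigcup_gU(z_g)$. Consequently,
$$\mathbb E\,T_p(P_t,\hat P_t)\ge(\rho/2)^p(1-en/M)\ge\tfrac12(\rho/2)^p,$$
since $3e/17<1/2$. The supremum over inputs is at least this average. Finally, a grid of spacing $\rho$ in $\Omega$ has at least $\rho^{-d}$ points. $\square$

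### A.2 Proof of Theorem 3.2

Suppose that the supremum is at most some finite $R>0$. Consider streams with values in $\{\mathbf 0,\mathbf 1\}$, two opposite corners of $\Omega$. Let $c_t$ be the number of entries equal to $\mathbf 1$ up to time $t$. Let $\hat c_t$ be $t$ times the $\hat P_t$-mass of the points whose first coordinate is at least $1/2$.

Every coupling moves a mass of at least $|\hat c_t-c_t|/t$ over a distance of at least $1/2$. Since $p\ge d$, we get for $t\ge1/\varepsilon$
$$|\hat c_t-c_t|\le2^pt\,T_p(P_t,\hat P_t)\le2^p\varepsilon^{-1}(\varepsilon t)^{p/d}\,T_p(P_t,\hat P_t).$$
By Markov's inequality, the event that $|\hat c_t-c_t|\le2^{p+1}R/\varepsilon$ for all $t\ge1/\varepsilon$ has probability at least $1/2$.

Fix an integer $m>\max(2^{p+2}R,1)/\varepsilon$. For $u\ge1$, let stream $u$ equal $\mathbf 1$ exactly at the times $um+1,\dots,(u+1)m$, and let $E_u$ be the event above for this stream. For $u<u'$, the counts of the two streams differ by $m$ at time $(u+1)m$. The events $E_u$ are therefore disjoint. By group privacy, each has probability at least $e^{-\varepsilon m}/2$ under the constant stream $\mathbf 0$. There are infinitely many of them, which is a contradiction. $\square$

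## Appendix B. Proofs for Sections 5 and 6

### B.1 Proof of Theorem 5.2

The intervals in (5.2) partition $\{1,\dots,t\}$, and each pair $(\kappa,v)$ occurs at most once among them. The triangle inequality and (5.1) give
$$t\,\mathbb E\|\hat P_t-P_t\|_{\mathcal F}\le A\sum_{\kappa:\,2^\kappa\le t}\sum_{v=0}^\kappa2^{v(1-\beta)}\Big(\frac{2(\kappa-v+1)^2}{\varepsilon}\Big)^\beta.$$
With $u=\kappa-v$, the right-hand side is at most
$$2A\varepsilon^{-\beta}\sum_{\kappa:\,2^\kappa\le t}2^{\kappa(1-\beta)}\sum_{u\ge0}(u+1)^22^{-u(1-\beta)}\le C_\beta A\varepsilon^{-\beta}t^{1-\beta}.\qquad\square$$

### B.2 Auxiliary lemmas

We regard all variables $\zeta_{I,\ell}$ of a run as drawn in advance. Set
$$M_{I,\kappa}=\max_{2^\kappa\le\ell<2^{\kappa+1}}|\zeta_{I,\ell}|,\qquad\xi_I=1+\sum_{\kappa\ge0}\frac{M_{I,\kappa}}{(\kappa+1)^3}.$$

**Lemma B.1.** *We have $\|M_{I,\kappa}\|_{L^4}\le C(\kappa+1)$. The $\xi_I$ are independent and identically distributed with $\mathbb E\xi_I^4\le C$. For $j<J$ and $I\in\mathcal D_j$ with $m_I\ge1$,*
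$$\eta_I\le\sigma_j\sum_{\kappa:\,2^\kappa\le m_I}(\kappa+1)^2M_{I,\kappa}, \tag{B.1}$$
$$q+\eta_I\le4q(J-j)^2\,\xi_I\,\lambda(m_I)^5. \tag{B.2}$$

*Proof.* A union bound gives $\mathbb P(M_{I,\kappa}>\kappa\log2+z)\le e^{-z}$ for $z\ge0$. This implies the first claim, and the moment bound for $\xi_I$ follows from Minkowski's inequality.

The data terms in $\hat H_{I,\ell}$ telescope to $\mu_{k_I(\ell)}(h_I)$. By Lemma 4.2, the error contains at most $\kappa+1$ noise terms from phase $\kappa$, each of absolute value at most $\sigma_j(\kappa+1)M_{I,\kappa}$. This proves (B.1). In that sum $\kappa+1\le\lambda(m_I)$, so $\eta_I\le\sigma_j\lambda(m_I)^5(\xi_I-1)$. As $\sigma_j\le4q(J-j)^2$, we obtain (B.2). $\square$

**Lemma B.2.** *Let $a,K,N\ge1$. For any family of at most $N$ nonnegative integers $m_i$ with sum at most $K$,*
$$\sum_i\lambda(m_i)^a\le C_aN\big(1+\log_2^+(K/N)\big)^a.$$

*Proof.* We have $\lambda(m)\le1+\log_2^+(K/N)+\log_2^+(mN/K)$. Now use $(\log_2^+z)^a\le C_az$ and $\sum_im_iN/K\le N$. $\square$

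**Lemma B.3.** *Consider a routing mechanism whose runs do not cross the boundaries of epochs. Let $R_r$ be the sum of $\max_kT_p(\mu_k,\nu_k)$ over the runs of epoch $r$. Then*
$$t\,T_p(P_t,\hat P_t)\le2q+\sum_{r:\,2^r\le\varepsilon t}R_r.$$

*Proof.* Let time $t$ lie in block $k+1$, so that $k<t/q\le\varepsilon t$. The points returned for the blocks $1,\dots,k-1$ have each been published $q$ times. By (2.1), coupling them with the data of these blocks costs at most the displayed sum. At most $2q$ true points and equally many synthetic points remain, and $\Omega$ has diameter one. $\square$

### B.3 Proof of Theorem 6.3

Privacy is Proposition 6.1. In epoch $r$ we have $J=r$ and $K=2^r$. Using the variables of that epoch, define for $j<r$
$$V_{r,j}=\Big(2^{-j}\sum_{I\in\mathcal D_j}\xi_I^2\Big)^{1/2}.$$

*One epoch.* Write $u=r-j\ge1$. The counts $m_I$ of level $j$ sum to $2^r$. By (B.2), the Cauchy–Schwarz inequality and Lemma B.2 with $N=2^j$ and $a=10$,
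$$G_j\le4qu^2\Big(\sum_{I\in\mathcal D_j}\xi_I^2\Big)^{1/2}\Big(\sum_{I\in\mathcal D_j}\lambda(m_I)^{10}\Big)^{1/2}\le Cq\,u^7\,2^jV_{r,j}.$$
This holds for every realization of the noise, so no independence between $\xi_I$ and $m_I$ is needed. Since $2^j\Delta_j^p\le2^p2^{j\gamma}$, inequality (6.3) yields
$$R_r\le2^pq\,2^{r\gamma}\Big(1+C\sum_{u=1}^ru^72^{-u\gamma}V_{r,r-u}\Big). \tag{B.3}$$

*All epochs at once.* Put $\Xi_u=\sup_{j\ge0}V_{j+u,j}$. Each $V_{j+u,j}^2$ is an average of $2^j$ independent copies of $\xi^2$. Hence
$$\mathbb E\,\Xi_u^2\le\mathbb E\xi^2+\sum_{j\ge0}\mathbb E\big|V_{j+u,j}^2-\mathbb E\xi^2\big|\le\mathbb E\xi^2+(\mathbb E\xi^4)^{1/2}\sum_{j\ge0}2^{-j/2}\le C.$$
The random variable
$$Y=1+C\sum_{u\ge1}u^72^{-u\gamma}\,\Xi_u$$
therefore has expectation bounded by a finite nonincreasing function of $\gamma$. By (B.3), $R_r\le2^pq\,2^{r\gamma}Y$ for all $r$ simultaneously.

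*Conclusion.* For $\varepsilon t\ge1$, Lemma B.3 and $q\le2/\varepsilon$ give
$$T_p(P_t,\hat P_t)\le\frac2{\varepsilon t}\Big(2+\frac{2^pY(\varepsilon t)^\gamma}{1-2^{-\gamma}}\Big)\le\frac{6\cdot2^pY}{1-2^{-\gamma}}\,(\varepsilon t)^{-p/d}.$$
For $\varepsilon t<1$ the final bound also holds, because $T_p\le1$. Multiply by $(\varepsilon t)^{p/d}$, take the supremum over $t$, and take expectations. For $p=1$ and $d\ge2$ we have $\gamma\ge1/2$, so the constant is absolute. $\square$

## Appendix C. Proofs for Section 7 on adaptation

In this appendix, constants may depend on $A$, $s$ and $d$.

### C.1 Proof of Lemma 7.1

The case $b=0$ is trivial, so let $b\ge1$ and $J=db$. Condition on the history up to the start of the run. Let the run continue, with the same noise variables, to the end of the epoch without being aborted. It then handles at most $2^r$ tokens. The statistic (7.1) is nondecreasing in time, so the actual run is aborted only if the final value $L^*$ of the extended run exceeds $2^{r-b}$. All quantities below refer to the extended run.

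Let $\mathcal S_j$ be the set of cells of $\mathcal D_j$ that meet $S$. It has at most $N_j=A2^{js/d}$ elements. With $u=J-j\ge1$,
$$1+\log_2^+(2^r/N_j)\le1+si+us/d\le C(1+i)u.$$
Lemma B.2 therefore gives, for $a\in\{4,10\}$,
$$\sum_{I\in\mathcal S_j}\lambda(m_I)^a\le CN_j(1+i)^au^a. \tag{C.1}$$
Only cells of $\mathcal S_j$ contribute to $G_j$, and $\mathcal S_j$ is deterministic. By (B.2), Cauchy–Schwarz and (C.1),
$$\mathbb E\,G_j\le CqN_j(1+i)^5u^7. \tag{C.2}$$

The cells outside $\mathcal S_j$ contain no data. Since $\lambda(m)^4\le Cm$, inequality (6.4) shows that
$$\sum_{I\in\mathcal D_j\setminus\mathcal S_j}\lambda(m_I)^4\le\frac Cq\sum_{l<j}G_l.$$
Combining this with (C.1) and (C.2), and using the geometric growth of $N_l$, we find
$$\mathbb E\sum_{I\in\mathcal D_j}\lambda(m_I)^4\le C(1+i)^5\sum_{l\le j}N_l(J-l)^7\le C(1+i)^5N_ju^7.$$
Moreover, $\Delta_jN_j\le2A\,2^{b(s-1)}2^{-u(s-1)/d}$. As $s>1$,
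$$\mathbb E L^*\le C(1+i)^52^{b(s-1)}\sum_{u\ge1}u^92^{-u(s-1)/d}\le C(1+i)^52^{b(s-1)}.$$
Markov's inequality gives
$$\mathbb P(L^*>2^{r-b})\le C(1+i)^52^{bs-r}=C(1+i)^52^{-is}.\qquad\square$$

### C.2 Proof of Theorem 7.2

*One run.* Condition on the history up to the start of the run with parameter $b$ in epoch $r$. Now let $m_I$ and $L$ denote the values when this run actually ends.

Whether a $2^\kappa$-th token enters $I$ is decided before any of the variables $\zeta_{I,\ell}$ with $\ell\ge2^\kappa$ is used. The event $\{m_I\ge2^\kappa\}$ is thus independent of $M_{I,\kappa}$. By (B.1), for $I\in\mathcal D_j$,
$$\mathbb E\big[(q+\eta_I)\mathbf 1\{m_I\ge1\}\big]\le Cq(J-j)^2\sum_{\kappa\ge0}(\kappa+1)^3\,\mathbb P(m_I\ge2^\kappa)\le Cq(J-j)^2\,\mathbb E\lambda(m_I)^4.$$
Since $\Delta_J=2^{-b}$ and the run has at most $2^r$ tokens, (6.3) gives
$$\mathbb E\max_kT_1(\mu_k,\nu_k)\le q2^{r-b}+Cq\,\mathbb EL.$$
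Before the last token we have $L\le2^{r-b}$. That token changes one count per level, and $\lambda(m_I)\le r+1$. It therefore increases $L$ by at most $J^3(r+1)^4\le d^3(r+1)^7$. We conclude that
$$\mathbb E\max_kT_1(\mu_k,\nu_k)\le Cq\big(2^{r-b}+(r+1)^7\big).$$

*One epoch.* Let $\pi_b$ be the probability that the run with parameter $b$ is started. Summing the last bound over $0\le b\le r$ yields
$$\mathbb ER_r\le Cq\Big((r+1)^8+\sum_{b=0}^r\pi_b2^{r-b}\Big).$$
The terms with $b>r/s-1$ sum to at most $C2^{r(1-1/s)}$. If $b\le r/s-1$, then run $b$ starts only after run $b+1$ has been aborted. With $i=r/s-b-1\ge0$, Lemma 7.1 gives
$$\pi_b2^{r-b}\le C2^{r(1-1/s)}(1+i)^52^{-i(s-1)}.$$
The values of $i$ are spaced by one and $s>1$, so these terms also sum to at most $C2^{r(1-1/s)}$. The term $(r+1)^8$ satisfies the same bound. Hence $\mathbb ER_r\le Cq\,2^{r(1-1/s)}$.

*Conclusion.* For $\varepsilon t\ge1$, Lemma B.3 gives
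$$\mathbb E\,W_1(P_t,\hat P_t)\le\frac{Cq}t(\varepsilon t)^{1-1/s}\le C(\varepsilon t)^{-1/s}.$$
For $\varepsilon t<1$ the claim follows from $W_1\le1$. $\square$
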